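# Boundary crises and component doubling for non-invertible two-dimensional piecewise-linear maps

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the destruction of the chaotic attractor of the two-dimensional border-collision normal form when the map is non-invertible, has two saddle fixed points, and has determinants $\delta_L,\delta_R$ of modulus at most $\frac12$. For $\delta_L<0<\delta_R$, Ghosh, McLachlan and Simpson observed boundary crises that seemed to have no algebraic description. We prove that such crises occur on an explicit algebraic surface, where the unstable manifold of the period-two solution touches the stable manifold of a fixed point. We determine exactly which part of this surface is a crisis, and prove that where this part ends the crisis boundary can cease to be algebraic. For $\delta_L>0>\delta_R$ we find the entire crisis boundary. It lies on three algebraic surfaces, one of them new. Renormalisation then gives exact component-doubling boundaries. These agree with the conjectured ones for small determinants, but two of the conjectures are false near $\delta_R=-\frac23$.

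## 1 Introduction

Power converters, relay controllers and oscillators with friction all switch abruptly between modes of behaviour. Their return maps are piecewise-smooth and often non-invertible. When a fixed point of such a map meets a switching manifold, the local dynamics in two dimensions are described to leading order by the border-collision normal form [1]

$$
f_\xi(x,y)=\begin{cases}(\tau_Lx+y+1,\,-\delta_Lx),&x\le0,\\(\tau_Rx+y+1,\,-\delta_Rx),&x\ge0,\end{cases}\tag{1.1}
$$

where $\xi=(\tau_L,\delta_L,\tau_R,\delta_R)$. We usually write $f$ for $f_\xi$. Its affine pieces are $f_L$ and $f_R$, with Jacobian matrices $A_L$ and $A_R$.

This family has a chaotic attractor on open sets of parameters [2, 3, 4]. The attractor can split into pieces, or be destroyed in a boundary crisis [5]. In the orientation-preserving case Ghosh and Simpson studied the splittings by renormalisation [6], and observed numerically that the crisis can involve a period-three solution [7]. Simpson [11] gave explicit crisis curves when one determinant is zero.

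Ghosh, McLachlan and Simpson [8] gave sufficient conditions for robust chaos with determinants of any sign. In [9] they used simulations to map out the orientation-reversing and non-invertible cases, and conjectured that the splittings are the preimages of two simple surfaces under renormalisation. For $\delta_L<0<\delta_R$ they reported crises with no explicit condition on the parameters. They suspected that these form highly irregular curves, like those described by Osinga [10] for smooth maps.

This paper gives rigorous results for the non-invertible cases. We allow $|\delta_L|,|\delta_R|\le\frac12$, which covers every parameter slice drawn in [9].

- For $\delta_L<0<\delta_R$ we give an explicit formula for the crises reported in [9], and its exact range of validity (Theorem 4.1). At the end of this range the suspected irregularity does occur (Theorem 5.1).
- For $\delta_L>0>\delta_R$ we decide, off three algebraic surfaces, whether the attractor is trapped or almost every orbit diverges (Theorem 6.1).
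- We obtain the surfaces on which components merge (Theorem 7.1), and disprove two conjectures of [9] (Corollary 7.2).

The paper proceeds as follows. In §2 we compute the invariant lines that we need, and in §3 we show how line segments grow. The case $\delta_L<0<\delta_R$ is treated in §4 and §5, and the case $\delta_L>0>\delta_R$ in §6. Renormalisation is applied in §7, and open problems are listed in §8.

## 2 The fixed points and the period-two solution

Let $\Phi$ be the set on which $\tau_L>|\delta_L+1|$ and $\tau_R<-|\delta_R+1|$. Here $f$ has a saddle $X$ in $x>0$ and a saddle $Y$ in $x<0$. The eigenvalues of $A_L$ are $a>1$ and $p$, and those of $A_R$ are $-b<-1$ and $q$, with $|p|,|q|<1$. Thus

$$
\tau_L=a+p,\qquad\delta_L=ap,\qquad\beta:=-\tau_R=b-q,\qquad\delta_R=-bq .
$$

As in [9], $\Phi^{(3)}$ is the part of $\Phi$ with $\delta_L>0>\delta_R$, so $p,q>0$, and $\Phi^{(4)}$ is the part with $\delta_L<0<\delta_R$, so $p,q<0$. Let $\Psi^{(i)}$ be the subset of $\Phi^{(i)}$ on which

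$$
|\delta_L|,|\delta_R|\le\tfrac12,\qquad\alpha(\xi):=\tau_L\tau_R+(\delta_L-1)(\delta_R-1)<0 .
$$

The last condition says that the period-two solution is unstable. Until §7 we assume $\xi\in\Psi^{(3)}\cup\Psi^{(4)}$. In particular $\tau_L,\beta>\frac12$. We write $x^\pm=\max(\pm x,0)$.

The range of $f$ is a half-plane $H$, namely $y\ge0$ in $\Phi^{(3)}$ and $y\le0$ in $\Phi^{(4)}$. A *trapping region* is a compact set mapped into its interior, and the intersection of its images is an *attracting set*. If a compact subset of $H$ maps into its interior relative to $H$, then a small neighbourhood of it is a trapping region. We therefore take interiors relative to $H$.

Let $\ell(\mu,t)$ be the line $y=t-1-\mu x$. We call $t$ its *fold*, since $f(0,t-1)=(t,0)$. For $J\in\{L,R\}$ its image under $f_J$ is $\ell(\mu',t')$, where

$$
\mu'=M_J(\mu):=\frac{\delta_J}{\tau_J-\mu},\qquad t'=1+\mu't.\tag{2.1}
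$$

The image passes through $(t,0)$, and the height of a point above the line is multiplied by $\mu'$.

The unstable lines of $X$ and $Y$ are $\ell_X=\ell(q,T)$ and $\ell_Y=\ell(p,D)$, where $T=\frac1{1-q}$ and $D=\frac1{1-p}$. The manifold $W^u(X)$ is the union of the images of the segment from $X$ to $(T,0)$, and $\Lambda$ denotes its closure. We call $\xi$ *trapping* if $W^u(X)$ lies in a trapping region. We call $\xi$ *divergent* if $W^u(X)$ is unbounded and Lebesgue almost every orbit diverges.

The stable lines of $Y$ and $X$ are the zero sets of

$$
u=ax+y+\frac a{a-1},\qquad w=bx-y-\frac b{1+b}.
$$

We have $w\circ f_R=-bw$ and

$$
u\circ f_L=au,\qquad u\circ f_R=\gamma(C-x)+ay,\qquad\gamma=a\beta+\delta_R>0,\qquad C=\frac{a^2}{(a-1)\gamma}.\tag{2.2}
$$

The functions $\phi^\pm$ of [9] can be written as $\phi^-=(a-q)(a+b-ab)$ and $\phi^+=\phi^--a^2(p-q)$, and they satisfy

$$
1-\frac TC=\frac{\phi^-}{a^2(1-q)},\qquad1-\frac DC=\frac{\phi^+}{a^2(1-p)}.\tag{2.3}
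$$

We also need

$$
x\circ f_L\circ f_R=\Gamma(s_0-x)+\tau_Ly,\qquad\Gamma=\tau_L\beta+\delta_R>0,\qquad s_0=\frac{1+\tau_L}\Gamma,\tag{2.4}
$$

and the resulting equivalence

$$
T\ge s_0\iff(\tau_L-q)(b-1)\ge1.\tag{2.5}
$$

**Lemma 2.1.** *Every orbit in $\mathcal D=\{(x,y)\in H\mid x<0,\ u<0\}$ diverges. If $t>C$ then $f(t,0)\in\mathcal D$.*

*Proof.* On $\mathcal D$ we have $x\circ f=u+px-\frac1{a-1}$, which is negative if $p\ge0$. If $p<0$ we also have $x\circ f\le\tau_Lx+1$. Combining the two relations with weights $\tau_L$ and $|p|$ gives $a\,(x\circ f)<|p|-\frac{\tau_L}{a-1}<0$. Thus $f(\mathcal D)\subset\mathcal D$ and $u\to-\infty$. The second claim follows from (2.2) and $\beta C>1$. ∎

Throughout $\Phi$ there is a period-two solution $\{P,Q\}$, with $P$ in $x<0$ and $Q$ in $x>0$ [9, §4]. Its multipliers are the roots of

$$
(\sigma+\delta_L)(\sigma+\delta_R)=\sigma\tau_L\tau_R .
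$$

We write $\sigma$ for the positive root and $-\tilde b$ for the negative one. The condition $\alpha<0$ means that $\tilde b>1$. Put

$$
\mu_J=\frac{\delta_J+\sigma}{\tau_J},\qquad t_J=\frac{1+\mu_J}{1-\sigma},\qquad J\in\{L,R\}.\tag{2.6}
$$

Then $\mu_L\mu_R=\sigma$. By (2.1), the lines $\ell_P=\ell(\mu_R,t_R)$ and $\ell_Q=\ell(\mu_L,t_L)$ satisfy $f_L\ell_P=\ell_Q$ and $f_R\ell_Q=\ell_P$. They are the unstable lines of $P$ and $Q$, and pass through $(t_L,0)$ and $(t_R,0)$ respectively.

Let $K$ be the interval with endpoints $p$ and $M_R(p)$ in $\Psi^{(3)}$, and with endpoints $q$ and $M_L(q)$ in $\Psi^{(4)}$. It defines an invariant cone of the kind used in [8].

**Lemma 2.2.** *The interval $K$ is invariant under $M_L$ and $M_R$ and contains $p,q,\mu_L,\mu_R$. In $\Psi^{(3)}$ we have $K\subset(0,1)$, and the sequence $\mu_R,q,\mu_L,p$ is monotone. In $\Psi^{(4)}$ we have $K\subset(-1,0)$, and $q,\mu_R,p,\mu_L$ is monotone. In both cases $t_L-t_R$ has the sign of $p-q$.*

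*Proof.* The bounds on $K$ follow from $\tau_L,\beta>\frac12$. We have

$$
\frac{M_L(\mu)-p}{M_L(\mu)-a}=\frac pa\cdot\frac{\mu-p}{\mu-a},\qquad\frac{M_R(\mu)-q}{M_R(\mu)+b}=-\frac qb\cdot\frac{\mu-q}{\mu+b}.
$$

So in $\Psi^{(3)}$ the map $M_L$ moves points towards $p$, while $M_R$ moves them across $q$ and $M_R^2$ moves them towards $q$. In $\Psi^{(4)}$ the roles of $(M_L,p)$ and $(M_R,q)$ are exchanged. This gives invariance, so $M_RM_L$ has a fixed point in $K$. That point is $\mu_R$, because the other fixed point satisfies $\mu M_L(\mu)=-\tilde b$. The orderings follow from $\mu_L=M_L(\mu_R)$ and $\mu_R=M_R(\mu_L)$. ∎

**Lemma 2.3.** *The set $\Lambda$ contains $(t_R,0)$. If $t_R\ge s_0$ it also contains $(t_L,0)$.*

*Proof.* The segment $I_0\subset W^u(X)$ from $(0,T-1)$ to $f(T,0)$ lies in $x\le0$, and $f_Rf_L$ maps its first endpoint to its second. The unstable multiplier of $P$ is negative, so $I_0$ crosses the stable line of $P$ at an interior point $Z$.

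The segment $[Z,P]$ lies in $x<0$ and off $y=0$ in $H$, and $f_Rf_L$ maps it into itself. Since $y\circ f_R=-\delta_Rx$, its image under $f_L$ lies in $x>0$. Hence $f^2=f_Rf_L$ near $[Z,P]$, and $\Lambda$ contains a neighbourhood of $P$ in $\ell_P$.

This interval grows under $f^2$ until it contains $(0,t_R-1)$ or its image contains $(0,t_L-1)$. In the latter case the next image contains $[P,(t_L,0)]$, and so contains $(0,t_R-1)$, because $t_L>0$. Thus $\Lambda$ contains $[Q,(t_R,0)]$, and hence $[Q,f^2(t_R,0)]\subset\ell_Q$. By (2.4) the last segment reaches $(0,t_L-1)$ when $t_R\ge s_0$. ∎

## 3 The growth of line segments

We measure segments of slope $-\mu$, with $\mu\in K$, by the change in either $w$ or $u$. In the $w$-length, $A_R$ expands by $b$ and $A_L$ by $G_L(\mu)$. In the $u$-length, $A_L$ expands by $a$ and $A_R$ by $G_R(\mu)$. Here

$$
G_L(\mu)=a+\frac{(a+b)(p-\mu)}{b+\mu},\qquad G_R(\mu)=b+\frac{(a+b)(\mu-q)}{a-\mu}.
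$$

The function $G_L$ is decreasing and $G_R$ is increasing. Consider the following open condition.

**(G)** In one of the two lengths, $A_L$ and $A_R$ expand all such segments by factors of at least $c_L>1$ and $c_R>1$, where $c_L(c_R^2-1)>c_R$. Moreover $\min K>-\frac b{1+b}$.

The inequality $c_L(c_R^2-1)>c_R$ is automatic when $c_R\ge\frac{13}8$. The two-step estimate in the next proof follows [2, 12, 7].

**Proposition 3.1.** *Assume (G). If $W^u(X)$ meets $\mathcal D$, then $\xi$ is divergent. If $W^u(X)$ is bounded, then $\Lambda$ is topologically mixing and lies in every trapping region.*

*Proof.* Iterate a segment $I$ with $\mu\in K$, cutting it whenever it crosses $x=0$. By (2.1), folds are uniformly attracted to $[1,\frac1{1-\max K}]$ in $\Psi^{(3)}$, and to $[1+\min K,1]$ in $\Psi^{(4)}$. So after finitely many steps all pieces lie in $H$, on lines whose folds and $x$-intercepts belong to a fixed compact subset of $(\frac1{1+b},\infty)$.

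Call the part of such a line between the two axes a *spanning segment*. It crosses $w=0$ in $H\cap\{x>0\}$. On $w=0$ we have $x\circ f_R=qx+\frac1{1+b}$, so the crossing point converges to $X$ within $x>0$. Hence the iterates of a spanning segment accumulate on all of $W^u(X)$. Also there is $l_0$ such that any piece longer than $l_0$ has at least half its length in $\mathcal D$.

Stop a piece when it contains a spanning segment or is longer than $l_0$. Give each unstopped piece a weight equal to the reciprocal of its total expansion. A step without a cut multiplies the weight by at most $1/\min(c_L,c_R)$.

A cut produces two pieces ending on $y=0$. Each is either stopped or lies in $x>0$. So the cut and the next step together multiply the weight by at most $\frac1{c_Lc_R}+\frac1{c_R^2}<1$. The total weight therefore tends to zero. Unstopped pieces have length at most $l_0$, so almost every point of $I$ is eventually stopped.

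Suppose $W^u(X)$ meets $\mathcal D$. The set of points that reach $\mathcal D$ is open and meets every spanning segment. By compactness it occupies a fixed positive proportion of every stopped piece, and hence of every segment $I$. The Lebesgue density theorem and Fubini's theorem show that it has full measure.

Finally, any segment $I$ with bounded iterates has an iterate that contains a spanning segment. Applying this to segments in $W^u(X)$, and to segments in a trapping region, gives the remaining claims. ∎

## 4 The non-invertible case $\delta_L<0$, $\delta_R>0$

**Theorem 4.1.** *Let $\xi\in\Psi^{(4)}$ and $t_*=\max(t_L,t_R)$, with $t_L$ and $t_R$ given by (2.6).*

1. *If $t_*<C$, then $\xi$ is trapping.*
2. *If $t_*>C$, and either $p\le q$ or $t_R\ge s_0$, then $\xi$ is divergent.*
3. *If $t_*=C$, $p>q$ and $t_R<s_0$, then $W^u(X)$ is bounded at all nearby points of $\Psi^{(4)}$.*

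So the crisis surface is $t_*=C$, restricted to where $p\le q$ or $t_R\ge s_0$. On it, a kink of the unstable manifold of $\{P,Q\}$ lies on the stable manifold of $Y$. The trapping region of [8] requires $C>1$, whereas $t_*<1$.

For $\delta_L=-0.4$ and $\delta_R=0.4$, crises are reported in [9, §9] near $(\tau_L,\tau_R)=(1.3439,-2.8)$ and $(2.2285,-1.8)$. Substituting the first point gives $p<q$, $t_*\approx0.8791$ and $C\approx0.8789$. The second gives $t_R>s_0$ and $t_*\approx C\approx0.8727$.

For the proof, put $\nu_J=-\mu_J\in(0,1)$ and $\Delta=\nu_R-\nu_L$, which has the sign of $p-q$. Let $e_P$ and $e_Q$ be the heights above $\ell_P$ and $\ell_Q$. Using $\delta_J=\tau_J\mu_J-\sigma$ we obtain

$$
e_P\circ f=-\nu_Re_Q+\tau_L\Delta\,x^-,\qquad e_Q\circ f=-\nu_Le_P-\beta\Delta\,x^+.\tag{4.1}
$$

Define $\Sigma_\varepsilon=H\cap\{e_P\ge-\varepsilon,\ e_Q\le\varepsilon\}$ if $p\ge q$, and exchange $e_P$ and $e_Q$ if $p<q$. By (4.1), $f$ maps $\Sigma_\varepsilon$ into $\Sigma_{\varepsilon\max(\nu_L,\nu_R)}$. Points of $W^u(X)$ have bounded backward orbits, so $W^u(X)\subset\Sigma_0$.

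**Lemma 4.2.** *If $t_*\ge C$, and either $p\le q$ or $t_R\ge s_0$, then (G) holds.*

*Proof.* First let $p>q$, so that $\min K=q>-\frac12$. Use the $w$-length, with $c_R=b$. By the Cayley–Hamilton theorem,

$$
c_L=G_L(M_L(q))=\tau_L-\delta_L/G_L(q)>\tau_L .
$$

From $C<1$ and $\gamma\le a(b+1)$ we get $a-1>\frac1{b+1}>|q|>|p|$, so $\tau_L>1$. This suffices if $b\ge2$. Since $(T,0)\in\Sigma_0$ we have $T\ge t_R\ge s_0$. So for $b\le2$, (2.5) gives $\tau_L(b^2-1)\ge b+1-|q|(b^2-1)>b$.

Now let $p\le q$, and put $m=|p|-|q|$. By Lemma 2.2,

$$
\nu_R\ge|q|,\qquad\nu_L-|q|\le|M_L(q)|-|q|=\frac{m(a+|q|)}{a-m}.
$$

Hence $C\le t_R\le\frac{1-|q|}{1-\nu_L|q|}$, and (2.3) gives

$$
1-(a-1)(b-1)\le\frac{a^2|q|m}{(1-|q|)(a-m)}\le\frac{\delta_L^2}{4(1-|p|)}\le\frac18 .
$$

Thus $(a-1)(b-1)\ge\frac78$. It follows that $2\tau_L\ge2a-\frac1a>1+\frac1b$, so $|\min K|\le\frac1{2\tau_L}<\frac b{1+b}$.

If $a\le\frac85$, use the $u$-length, with $c_L=a$ and

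$$
c_R=G_R(M_L(q))=b-\frac{(a+b)m}a\ge b-\frac{a+b}{2a^2}\ge1+\frac3{8(a-1)}\ge\frac{13}8 .
$$

If $a\ge\frac85$, use the $w$-length, with $c_R=b$ and $c_L=G_L(q)\ge a-\frac1{2a}-\frac1{2b}$. Here $\frac1{2b}\le\frac25(a-1)$, so $c_L-1\ge\frac35(a-1)-\frac5{16}>0$. This suffices if $b\ge2$. If $b\le2$, then $c_L>a-1$ gives $c_L(b^2-1)>\frac78(b+1)>b$. ∎

*Proof of Theorem 4.1.* (1) The lower edge of $\Sigma_\varepsilon$ is $y=\nu(x-t_*)-\varepsilon$, with $\nu\in\{\nu_L,\nu_R\}$. Since $\gamma>a\nu$, (2.2) gives $u\circ f_R\ge\gamma(C-t_*-\varepsilon/\nu)$ on $\Sigma_\varepsilon$. So for small $\varepsilon>0$ the compact set $\Sigma_\varepsilon\cap\{u\ge\varepsilon\}$ contains $X$ and maps into its interior.

(2) By Lemma 2.3, $(t_*,0)\in\Lambda$, so $W^u(X)$ meets $\mathcal D$ by Lemma 2.1. Now apply Lemma 4.2 and Proposition 3.1.

(3) Consider any parameter point with $p>q$ at which $W^u(X)$ is unbounded. The set $\Sigma_0\cap\{u\ge0\}$ is bounded. So $W^u(X)$ contains an orbit $z_i=(x_i,y_i)$, tending to $X$ as $i\to-\infty$, with $u(z_i)\ge0$ for $i\le0$ and $u(z_1)<0$. Necessarily $x_0>0$.

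Substituting $x_0=t_L+(y_0-e_P(z_0))/\nu_R$ into (2.2) gives

$$
t_L-C>\frac{e_P(z_0)}{\nu_R}+|y_0|\Big(\frac1{\nu_R}-\frac a\gamma\Big).
$$

By (4.1) and $|y_0|\ge\delta_Rx_{-1}^+$,

$$
t_L-C>|e_Q(z_{-1})|+c_0|x_{-1}|,\qquad c_0=\min\Big\{\frac{\tau_L\Delta}{\nu_R},\ \delta_R\Big(\frac1{\nu_R}-\frac a\gamma\Big)\Big\}>0.\tag{4.2}
$$

Suppose such parameter points converge to $\xi$. Passing to a limit gives an orbit $z_{-3},z_{-2},z_{-1}$ of $f_\xi$ in $\Sigma_0$ with $x_{-1}=e_Q(z_{-1})=0$. By (4.1), $x_{-2}\le0$, $x_{-3}\ge0$ and $z_{-3}\in\ell_Q$. In particular $x_{-3}\le t_R$. But then (2.4) gives

$$
x_{-1}=\Gamma(s_0-t_R)+(\Gamma-\tau_L\nu_L)(t_R-x_{-3})>0,
$$

a contradiction. ∎

Since (G) is open, Proposition 3.1 also shows that $\Lambda$ is topologically mixing just before the crisis.

## 5 An irregular part of the crisis boundary

For $p>q$ the algebraic crisis curve ends where $U:=s_0-t_R$ and $V:=t_L-C$ both vanish.

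**Theorem 5.1.** *Fix $\delta_R=\frac49$ and a sufficiently small $\delta_L<0$. In the $(\tau_L,\tau_R)$-plane there is a point $\xi_0$ with $U=V=0$ such that, in every neighbourhood of $\xi_0$, the boundary of the set on which $W^u(X)$ is bounded is not contained in any algebraic curve.*

By Lemma 4.2, (G) holds near $\xi_0$. So this boundary separates a mixing set $\Lambda$ from the divergence of almost every orbit.

At $\xi_*=(2,0,-\frac{16}9,\frac49)$ we have

$$
\sigma=\nu_L=0,\qquad\nu_R=\tfrac14,\qquad t_L=C=1,\qquad t_R=s_0=\tfrac34,\qquad\Gamma=\tilde b=4 .
$$

The gradients of $U$ and $V$ with respect to $(\tau_L,\beta)$ are $(-\frac1{12},-\frac{33}{64})$ and $(\frac49,\frac12)$, which are independent. So for small $\delta_L<0$ the point $\xi_0$ exists near $\xi_*$, and $(U,V)$ are local coordinates. Near $\xi_*$ we also have $c_0>1$, and $e_P\ge0$ gives

$$
x\circ f\ge t_R-3|x|\quad\text{on }\Sigma_0.\tag{5.1}
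$$

The irregularity comes from gaps in the set of heights at which $W^u(X)$ approaches $x=0$.

**Lemma 5.2.** *There are constants $0<\eta_-<\eta_+$ such that the following holds at all $\xi\in\Psi^{(4)}$ near $\xi_*$. Let $z$ satisfy $|x(z)|\le\frac18$ and have a backward orbit in $\Sigma_0\cap\{u\ge0\}$ tending to $X$. Then $\sigma^m\eta_-\le e_P(z)\le\sigma^m\eta_+$ for some integer $m\ge0$.*

*Proof.* Along the backward orbit write $z=(f_Rf_L)^mz'$ with $m$ maximal. Then $e_P(z)=\sigma^me_P(z')$, and the upper bound follows from boundedness.

Suppose $e_P(z')$ is small, and hence also small at the later even steps. We have

$$
x\circ f_R\circ f_L=1-\beta t_R-\tilde bx-\beta e_P,
$$

which is then close to $-\frac13-4x$. Working backwards from $z$ gives $|x(z')|\le\frac18$.

Let $z''$ and $z'''$ be the first and second predecessors of $z'$. If $x(z'')<0$, then $|x(z'')|$ is small by (4.1), and (5.1) contradicts $x(z')\le\frac18$. So $x(z'')\ge0$, and $x(z''')\ge0$ by maximality. Now $x(z''')$ is small by (4.1), so up to small errors $x(z'')\ge\frac34$ and $x(z')\le1-\beta x(z'')\le-\frac13$. This is again a contradiction. All the constants involved are uniform near $\xi_*$. ∎

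*Proof of Theorem 5.1.* Take $\delta_L$ so small that $\sigma\eta_+<\eta_-/6$. Let $c$ be the value of $\nu_L\sigma$ at $\xi_0$, which is also small. Fix $\zeta\in(\frac32,\frac52)$ and consider the arc $V=\zeta cU$, $U>0$. We show that both behaviours occur on this arc arbitrarily near $\xi_0$. The points used below exist for large $j$ by the intermediate value theorem, and tend to $\xi_0$ as $j\to\infty$.

*Bounded manifolds.* Choose the point with $U=\sigma^j\eta_-/3$. Suppose $W^u(X)$ is unbounded, and take the orbit in (4.2). Then $|x_{-1}|<V$ and $|e_Q(z_{-1})|<V$. By (4.1), both $x_{-2}^+$ and $x_{-3}^-$ are $O(U)$, so (5.1) forces $x_{-2}<0$ and then $x_{-3}>0$.

Put $E=e_P(z_{-4})$. By (4.1), $\nu_L\sigma E<V$, so $E<3U$. If $f_J$ is the piece applied at $z_{-4}$, then

$$
x_{-3}=t_R+E-|\tau_J+\nu_R|\,|x_{-4}|,\qquad y_{-3}=-|\delta_J|\,|x_{-4}|.
$$

Substituting into (2.4) gives $V>x_{-1}\ge\Gamma(U-E)+|x_{-4}|$. Hence $x_{-4}=O(U)$ and $\frac U2<E<3U$. But Lemma 5.2 gives $E\ge3U$ if $m\le j$, and $E\le\frac U2$ if $m>j$. So $W^u(X)$ is bounded.

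*Unbounded manifolds.* Let $\ell_i=(f_Rf_L)^i\ell_X$ have fold $t_i$, and put $t_{-1}=T$. Let $I_i\subset\ell_i$ join $(0,t_i-1)$ to $f(t_{i-1},0)$. We claim that $I_i\subset W^u(X)$, and hence $t_i\ge t_R$, for all $i\ge0$.

This holds for $i=0$. Given it up to $i$, the segment $f(I_i)$ joins $(t_i,0)$ to a point with $x=\Gamma(s_0-t_{i-1})\le\Gamma U$. By (5.1), the image of its part in $x\ge0$ reaches $x>0$, so contains $I_{i+1}$. This proves the claim.

Let $Z$ be as in Lemma 2.3 and put $\eta=e_P(Z)$. Then $\eta>0$, since $e_P\ge0$ on $I_0$ and $\ell_X\ne\ell_P$. Bounded parts of $\ell_i$ are images of points within $O(\tilde b^{-i})$ of $Z$, so on them $e_P=\sigma^i(\eta+o(1))$.

Choose the point of the arc with $U=\frac34\sigma^{j-1}\eta$. For large $j$ we have $t_{j-1}>s_0$, so $f(I_j)$ crosses $x=0$. This creates a point $(t,0)\in W^u(X)$ with

$$
t=t_L-\nu_L\sigma^j(\eta+o(1))=t_L-\big(\tfrac43+o(1)\big)cU>t_L-V=C .
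$$

So $W^u(X)$ is unbounded.

Each of these infinitely many semialgebraic arcs therefore meets the boundary in a sequence tending to $\xi_0$. An algebraic curve containing the boundary would contain an initial piece of every arc. This is impossible, as it has only finitely many branches at $\xi_0$. ∎

## 6 The non-invertible case $\delta_L>0$, $\delta_R<0$

For $m\in\{p,q\}$ let $e_m$ be the height above $\ell(m,\frac1{1-m})$. Then

$$
e_m\circ f=me_m-(a-m)(m-p)x^--(b+m)(m-q)x^+.\tag{6.1}
$$

So a point with a bounded backward orbit lies on or below the line with the larger $m$, and on or above the other.

The difficult case is $p>q$ and $C\le D$, which we assume until Theorem 6.1. Put $d=-\delta_R$ and $\kappa=\beta-1$. By (2.3),

$$
(a-1)(b-1)\ge1-ap+\frac{aq(a-p)}{a-q}\ge\frac12+q(a-1),
$$

so

$$
\kappa\ge\frac1{2(a-1)},\qquad\beta\ge\frac{2a-1}{2a-2}.\tag{6.2}
$$

Choose positive numbers satisfying

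$$
\beta_2=\beta+\frac d{\beta_0},\qquad\rho=\tau_L+\frac{\delta_L}{\beta_2},\qquad\beta_0=\beta-\frac d\rho .
$$

They exist because these formulas map the interval $\beta_0\in[\beta-d/\tau_L,\beta]$ into itself. By (6.2), $\lambda:=\beta_0\rho\beta_2\ge\beta\tau_L-d>1$. For any $t$ define

$$
v_0=\beta_0(t-x)+y,\qquad v_1=\rho x+y+1+\frac{t-1}{\beta_2},\qquad v_2=\beta_2x-y+t-1 .
$$

Then

$$
v_1\circ f_R=\rho\,(v_0+\psi(t)),\qquad v_2\circ f_L=\beta_2v_1,\qquad v_0\circ f_R=\beta_0v_2,\tag{6.3}
$$

where

$$
\psi(t)=1+\frac1\rho+\frac{t-1}{\rho\beta_2}-\beta_0t=\beta_0(1-\lambda^{-1})(s_3-t),\qquad s_3=\frac{\rho\beta_2+\beta_2-1}{\lambda-1}.
$$

Thus $\lambda$ is the unstable multiplier of the fixed point of $f_Rf_Lf_R$, and the stable line of this point meets $y=0$ at $x=s_3$. In particular $s_3$ is an algebraic function of $\xi$.

**Theorem 6.1.** *Define subsets of $\Psi^{(3)}$ by*

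$$
\mathcal T=\{\max(D,T)<C\}\cup\{p>q,\ C\le D,\ t_R<s_3\},
$$

$$
\mathcal E=\{p\le q,\ C<T\}\cup\{p>q,\ C<D,\ t_R>s_3\}.
$$

*Every point of $\mathcal T$ is trapping, and every point of $\mathcal E$ is divergent. The first statement also holds when $\delta_R=0$.*

All other points lie on $C=T$, $C=D$ or $t_R=s_3$. The first two surfaces, and trapping for $\max(D,T)<C$, are known from [8, 9]. The third surface connects the period-two solution to a period-three solution. It is the counterpart of the crisis seen numerically in [7].

The next two lemmas assume $p>q\ge0$, $C\le D$ and $t_R\le s_3$.

**Lemma 6.2.** *We have $T\le t_R<s_0$ and $a^2p>1$. In particular $a>2$ and $p<\frac14$.*

*Proof.* If $q=0$ then $t_R=T=1$. Otherwise $(t_R,0)\in\Lambda$ lies on or above $\ell_X$, so $t_R\ge T$.

Take $t=t_R$. By (6.3), $v_2\ge0$ at $f_Lf_R(t_R,0)\in\ell_Q$. On $\ell_Q$ we have $v_2=(\beta_2+\mu_L)x-(t_L-t_R)$. So this point has $x>0$, which means $t_R<s_0$. Finally,

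$$
1\le t_R<s_0<\frac{1+1/a}{\beta-d/a}=C(1-a^{-2})\le\frac{1-a^{-2}}{1-p},
$$

so $p>a^{-2}$. ∎

On $\ell_P$ the map $f_Rf_L$ acts by $x\mapsto1-\beta t_R-\tilde bx$. Let $I$ be the part of $\ell_P$ with $-l\le x\le0$, where $l=(\beta t_R-1)/\tilde b$. Then $f_Rf_L(I)\supset I$. Let $\mathcal B$ be the set of lines with $\mu\in K$ that pass on or below every point of $I$.

**Lemma 6.3.** *Both $f_Rf_L$ and $f_R$ map $\mathcal B$ into itself.*

*Proof.* Both pieces of $f$ multiply heights by non-negative factors, so the first claim follows from $f_Rf_L(I)\supset I$. The second is trivial if $q=0$.

Otherwise put $\mu_-=M_R(p)$ and $\mu_+=M_R(\mu_-)\ge\mu_R$. A line of $\mathcal B$ has fold at most $t_R$. So for $x\le0$ its image under $f_R$ lies on or below $y=\mu_+(t_R-x)$. As $\ell_P$ is $y=\mu_R(t_L-x)$, it suffices to show that $(\mu_+-\mu_R)(t_R+l)\le\mu_R(t_L-t_R)$. By (2.1) and (2.6) this is equivalent to

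$$
(1+\omega)(1+\mu_R)\Big(1+\frac l{t_R}\Big)\le\beta+\mu_-,\qquad\omega=\frac{\mu_R-\mu_-}{\mu_L-\mu_R}.\tag{6.4}
$$

We have $\mu_R-\mu_-\le q(p-\mu_L)$ and $p-\mu_L\le\frac pa(p-\mu_R)\le\frac18(p-\mu_R)$. Hence $\omega\le p/7\le\min(\frac\kappa7,\frac1{28})$.

Next, $\tilde b=(\tau_L-\mu_R)(\beta+\mu_L)\ge ab$ and $t_R\le D$. Also $p\le\kappa(1-\frac1a)$ by (6.2). Therefore

$$
\frac l{t_R}\le\frac{\kappa+p}{ab}\le\frac{2(a-1)}{a^2}\,\kappa\le\frac\kappa2 .
$$

Using $\mu_-\ge\mu_R-\omega p$ and $\mu_R\le p<\frac14$, the right side of (6.4) exceeds the left by at least

$$
\tfrac38\kappa-\omega\big(\tfrac32+\tfrac58\kappa\big)\ge\kappa\big(\tfrac38-\tfrac3{14}-\tfrac5{224}\big)>0 .\qquad∎
$$

*Proof of Theorem 6.1.*

**Step 1: trapping when $\max(D,T)<C$.** Let $m=\max(p,q)$. By (6.1) and (2.2), for small $\varepsilon>0$ the triangle $H\cap\{e_m\le\varepsilon,\ u\ge\varepsilon\}$ contains $X$ and maps into its interior.

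**Step 2: trapping when $p>q$, $C\le D$ and $t_R<s_3$.** Choose $t=t_R+\varepsilon<\min(s_0,s_3)$ with $\varepsilon>0$, and then a small $\varepsilon'>0$. Let $N$ be the set of $z\in H$ that lie at height at most $\varepsilon$ above some line of $\mathcal B$ and satisfy

$$
v_0(z)\ge-\varepsilon',\qquad v_1(z)\ge0,\qquad x(f_Lz)\ge0 .
$$

The height condition implies $y\le t-1+px^-$, so $N$ is compact. Since $f_R^n\ell_P\to\ell_X$, we have $\ell_X\in\mathcal B$, and $X\in N$.

For $z\in N$ put $\hat z=z$ if $x\ge0$, and $\hat z=f_Lz$ if $x\le0$. In both cases

$$
x(\hat z)\ge0,\qquad v_2(\hat z)\ge0,\qquad v_0(\hat z)\ge-\varepsilon' .
$$

Indeed, in the first case $y\le t-1$ gives $v_2\ge0$. In the second case (6.3) gives $v_2(\hat z)\ge0$, while $x(\hat z)\le t$ gives $v_0(\hat z)\ge0$.

Now $f_R\hat z$ satisfies all four conditions strictly. For the height this follows from Lemma 6.3, since heights are contracted. For $v_0$ and $v_1$ it follows from (6.3), provided $\varepsilon'<\psi(t)$. For the last condition, (2.4) and $\Gamma\le\tau_L\beta_0$ give

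$$
x(f_Lf_R\hat z)\ge\Gamma(s_0-t-\varepsilon'/\beta_0)>0 .
$$

So the union of $N$ with a small compact neighbourhood of $f(N\cap\{x\le0\})$ maps into its interior.

**Step 3: (G) holds whenever $C\le\max(D,T)$.** Use the $w$-length, with $c_R=b$. If $p\le q$, then $a+b\le ab$ by (2.3), so

$$
c_L=G_L(M_R(p))=a-\frac{(a+b)(q-p)}b\ge a(1-q)\ge\frac{b-1/2}{b-1}.
$$

If $p>q$, then $c_L=a$ satisfies the same bound by (6.2). Thus $c_L(b^2-1)\ge(b-\frac12)(b+1)>b$.

It remains to show that $W^u(X)$ meets $\mathcal D$ on $\mathcal E$. If $C<T$ this is Lemma 2.1. So assume $p>q$, $C<D$ and $t_R>s_3$. A *run of length $k$* will mean $k$ consecutive points of an orbit in $x<0$.

**Step 4: $W^u(X)$ contains a run of length two.** Take $t=s_3>0$. In $H$, $v_0<0$ implies $x>0$, and $v_1<0$ implies $x<0$. The point $(t_R,0)\in\Lambda$ has $v_0<0$. If its orbit had no run of length two, then by (6.3) every three steps would multiply $v_0$ by $\lambda$. This is impossible, since $x\le D$ on $\Lambda$. Runs persist for nearby points, so $W^u(X)$ contains one.

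**Step 5: a run of length $k$ produces a large fold.** Follow a path in $W^u(X)$ from the first point of the run to $X$. Stop at the first point $z$ for which one of $z,\dots,f^{k-1}z$ lies on $x=0$. This must be $f^{k-1}z$, since a point of $H$ on $x=0$ maps into $x\ge1$.

As $z$ lies on or above $\ell_X$, we have $f^kz=(t,0)$ with $t\ge t^{(k-1)}$, where $\ell(\mu^{(j)},t^{(j)})=f_L^j\ell_X$. By (2.1),

$$
D-t^{(j)}=p\,(D-t^{(j-1)})+(p-\mu^{(j)})\,t^{(j-1)},\qquad0\le p-\mu^{(j)}\le(p/a)^j(p-q).
$$

With $r=\frac{p-q}{1-q}$ we have $D-T=rD$, and induction gives

$$
t\ge D(1-m_k),\qquad m_k=r\,p^{k-1}\sum_{i=0}^{k-1}a^{-i}.
$$

In $H$, $u<\frac a{a-1}$ implies $x<0$. So by (2.2), if $t>C(1-a^{-k-1})$ then $(t,0)$ is followed by a run of length $k+1$. Therefore it suffices to prove

$$
D(1-m_k)>C(1-a^{-k-1})\qquad\text{for all }k\ge2.\tag{6.5}
$$

For then runs of every length occur. Since $m_k\to0$ and $D>C$, some fold exceeds $C$.

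**Step 6: proof of (6.5).** We have $m_{k+1}\le2pm_k\le m_k/a$. So (6.5) for $k+1$ follows from a convex combination of (6.5) for $k$ with $D>C$. Only $k=2$ remains, and this is clear if $m_2\le a^{-3}$.

Otherwise $r>\frac2{a(a+1)}$, so $q(1-r)=p-r<\frac{a-3}{2a(a+1)}$. Hence $a>3$ and $q<\frac{a-3}{4a}$.

Put $\theta=\frac1a-\frac1\rho$. By (6.2), $\rho-a\le\frac1{2a}+\frac{a-1}{2a-1}\le\frac a{2a-1}$, so $\theta\le\frac1{2a^2}$. Also $d\le\frac b{2a}$ and $\beta_0>\frac b2$, so $d/\beta_0<\frac1a$. From $\psi(t_R)<0$ and $t_R\ge1$ we get $\beta_0t_R>1+\frac1\rho$. Therefore

$$
\frac{t_R}C>\Big(1-\frac1{a^2}-\theta\Big(1-\frac1a\Big)\Big)\Big(1-\frac{d\theta}{\beta_0}\Big)\ge1-\frac1{a^2}-\theta\ge1-\frac3{2a^2}.
$$

On the other hand $t_R\le\frac{1+q}{1-pq}\le D(1-(p-q))$. Thus

$$
D\big(1-(p-q)\big)>C\Big(1-\frac3{2a^2}\Big).
$$

Combine this inequality with $D>C$, giving it the weight $\frac{m_2}{p-q}=\frac{p(a+1)}{a(1-q)}\le\frac2{3a}$. The result is (6.5) for $k=2$. ∎

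## 7 Renormalisation and component doubling

The renormalisation operator of [6, 9] is

$$
g(\xi)=\big(\tau_R^2-2\delta_R,\ \delta_R^2,\ \tau_L\tau_R-\delta_L-\delta_R,\ \delta_L\delta_R\big).
$$

If $\xi\in\Phi^{(3)}\cup\Phi^{(4)}$ and $\alpha(\xi)<0$, then $g(\xi)\in\Phi^{(3)}$ [9, §4]. The values of $(a,p,b,q)$ at $g(\xi)$ are $(b^2,q^2,\tilde b,\sigma)$. Moreover

$$
f_R\circ f_\xi=h^{-1}\circ f_{g(\xi)}\circ h,\qquad h(x,y)=\frac{(x,\ \delta_Rx+\tau_Ry-\delta_R)}{\tau_R+\delta_R+1}.
$$

The map $h$ takes $X$ and $P$ to the fixed points $Y$ and $X$ of $f_{g(\xi)}$, respectively.

Write $X_n$ for the period-$2^n$ solution that corresponds to the fixed point $X$ of $f_{g^n(\xi)}$. Its existence is part of the next proof. Let $\Lambda_n$ be the closure of its unstable manifold, and let $\phi_{\min}=\min(\phi^+,\phi^-)$.

**Theorem 7.1.** *Let $\xi\in\Phi^{(3)}$, or let $\xi\in\Psi^{(4)}$ with $\tau_L\ge1$. Let $n\ge1$, and suppose that $\alpha<0$ at $\xi,\dots,g^{n-1}(\xi)$ and that $g^n(\xi)\in\Psi^{(3)}$.*

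1. *If $g^n(\xi)\in\mathcal T$, then $\Lambda_n$ has exactly $2^n$ components. It lies in an attracting set made of $2^n$ disjoint, cyclically permuted compact sets.*
2. *If $g^n(\xi)\in\mathcal E$, then $\Lambda_n$ has at most $2^{n-1}$ components.*
3. *If $|\delta_L|,|\delta_R|\le\frac12$, then (1) applies when $\phi_{\min}(g^n(\xi))>0$, and (2) applies when $\phi_{\min}(g^n(\xi))<0$.*

*Proof.* We first show that $h^{-1}$ takes each bounded bi-infinite orbit of $f_{g(\xi)}$ to an orbit of $f_\xi^2$. On such an orbit the function $u$ of $f_{g(\xi)}$ is non-negative, by Lemma 2.1. Neither that lemma's first claim nor (6.1) uses the bounds on the determinants.

Under $h$ this function corresponds to a negative multiple of $w$. So for a point $z$ of the transformed orbit, $w(z)\le0$ and $w(f_Rfz)\le0$. Hence $w(fz)\ge0$. We need $x(fz)>0$. In $\Phi^{(3)}$ this follows from $y(fz)\ge0$.

In $\Psi^{(4)}$, note that $h$ preserves the upward direction. So by (6.1), $f_Rfz$ lies on or below one of $\ell_X$ and $\ell_P$. These lines have slopes in $(0,1)$. Their $x$-intercepts are $T>\frac12$ and $t_L>1-\nu_L>\frac12$, where we use $\tau_L\ge1$. Together with $w(f_Rfz)\le0$ this gives $y(f_Rfz)<0$, that is, $x(fz)>0$.

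Applying this $n$ times lifts every bounded bi-infinite orbit of $f_{g^n(\xi)}$ to $f_\xi$. In particular $X$ lifts to $X_n$, and $Y$ to $X_{n-1}$.

(1) Let $\tilde A$ be an attracting set of $f_{g(\xi)}$. Then $u>0$ on $\tilde A$, since all nearby orbits are bounded. So $A=h^{-1}(\tilde A)$ lies in $w<0$, its image $f(A)$ lies in $w>0$, and the conjugacy holds near $A$. Thus $A\cup f(A)$ is an attracting set of $f_\xi$ with twice as many pieces.

Start from the attracting set given by Theorem 6.1 and apply this $n$ times. Each of the $2^n$ pieces contains one point of $X_n$ together with its connected unstable manifold.

(2) At $g^n(\xi)$ the connected set $W^u(X)$ meets $\mathcal D$, so it meets $u=0$. This gives a heteroclinic orbit from $X$ to $Y$, which lifts to one from $X_n$ to $X_{n-1}$. So for points of $X_n$ that are $2^{n-1}$ steps apart, the closures of the unstable manifolds share a point of $X_{n-1}$.

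(3) It suffices to exclude the possibility that $p>q$, $C\le D$ and $t_R\le s_3$ at $g^n(\xi)$. Suppose this occurs, and let all symbols now refer to $g^{n-1}(\xi)$. Lemma 6.2 gives $b^4q^2>1$, so $b>2$ and $|q|<\frac14$. With (2.5) it also gives $\tilde b<1+b^{-2}<\frac54$. But

$$
\tilde b=\sigma+\tau_L\beta+\delta_L+\delta_R>\tfrac74-\tfrac12=\tfrac54 .\qquad∎
$$

Part (3) shows that, under these hypotheses, the doubling boundaries proposed in [9] are exact. For larger determinants they are not. In [9] the map is conjectured to have a unique chaotic attractor, with one component, throughout each of

$$
\mathcal R^{(2)}_0=\{\xi\in\Phi\mid\delta_L,\delta_R<0,\ \alpha(\xi)<0,\ \phi^-(\xi)>0\ge\phi^+(g(\xi))\},
$$

$$
\mathcal R^{(3)}_0=\{\xi\in\Phi^{(3)}\mid\alpha(\xi)<0,\ \phi_{\min}(\xi)>0\ge\phi_{\min}(g(\xi))\}.
$$

**Corollary 7.2.** *Both conjectures are false. Each region contains an open set on which $f_\xi$ has a trapping region made of two disjoint sets that it interchanges, and in which the dynamics is chaotic.*

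*Proof.* Let $\xi^\dagger=(\frac98,0,-\frac53,-\frac23)$. Here $\alpha=-\frac5{24}$ and $\phi^+>\phi^-=\frac{19}{24}\cdot\frac78>0$. At $g(\xi^\dagger)=(\frac{37}9,\frac49,-\frac{29}{24},0)$ we have

$$
a=4,\qquad p=\tfrac19,\qquad q=0,\qquad C=\tfrac{32}{29}<\tfrac98=D,
$$

so $\phi^+(g(\xi^\dagger))<0$. Hence points near $\xi^\dagger$ belong to $\mathcal R^{(2)}_0$ if $\delta_L<0$, and to $\mathcal R^{(3)}_0$ if $\delta_L>0$.

At $g(\xi^\dagger)$ we also have $t_R=1$, $\rho=\frac{1169}{261}$ and $\psi(1)=\frac{261}{1169}-\frac5{24}>0$. So $t_R<s_3$, and $g(\xi^\dagger)$ is trapping by Theorem 6.1. The proof of Theorem 7.1(1) applies when $\delta_L=0$, and gives the two-piece trapping region. This region persists under perturbation.

A slightly enlarged interval $K$ is strictly invariant at $g(\xi^\dagger)$, with expansion factors close to or above $4$ and $\frac{29}{24}$. This also persists. So every attractor in the trapping region is disconnected and has a positive Lyapunov exponent. ∎

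## 8 Discussion

The period-two solution organises the crises that the fixed points do not explain. For $\delta_L<0<\delta_R$ its unstable lines bound the attractor. The crisis is algebraic for as long as the attractor reaches the outer kink of these lines, and can become irregular when it no longer does. For $\delta_L>0>\delta_R$ the same solution can delay the crisis beyond $\phi^+=0$, and renormalisation passes this delay on to the doubling boundaries.

Several questions remain. In $\Psi^{(4)}$ we have not classified all parameters with $p>q$, $t_R<s_0$ and $t_L>C$, and Theorem 5.1 covers only small $|\delta_L|$. Theorem 7.1 counts the components of $\Lambda_n$, but we have proved mixing only under (G), and have not proved that the attractor is unique. It also remains to find the crisis boundary for larger determinants, and for orientation-preserving maps.
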